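# Cobordism invariance of the index by a reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the Carvalho–Moroianu theorem: an elliptic pseudodifferential operator on the boundary of a compact manifold has index zero if its symbol class extends over the interior. We follow the index along the level sets of a Morse function. Its jump at a critical point is both even and odd under a reflection of the Morse chart, and therefore vanishes. The proof uses no operator on the bounding manifold or on a cylinder, no product formula and no Bott periodicity.

## 1. Introduction

### The theorem

Let $X$ be a compact smooth manifold of dimension $n+1$ with boundary $M$. It need not be connected or orientable. For a closed manifold $N$, let $\Sigma N$ be the sphere bundle of $T^*N\oplus\mathbb R$. We regard sphere bundles as spaces of rays, and as unit spheres once a metric is chosen. Their projections are all denoted by $p$.

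The inward unit conormal identifies $S^*X|_M$ with $\Sigma M$. Up to homotopy this identification is independent of the metric, so it gives a restriction map
$$r:K^0(S^*X)\to K^0(\Sigma M).$$

An *elliptic symbol* on $N$ is an isomorphism $\sigma:p^*E^+\to p^*E^-$ over $S^*N$, where $E^\pm$ are complex vector bundles on $N$. It defines a bundle $F_\sigma$ on $\Sigma N$: take $p^*E^+$ on the upper hemispheres and $p^*E^-$ on the lower hemispheres, and glue them by $\sigma$ along the equator $S^*N$.

**Theorem** ([Mo, Theorems 1 and 3]). *Let $D$ be an elliptic classical pseudodifferential operator on $M$, of any order, with principal symbol $\sigma$. If*
$$[F_\sigma]\in p^*K^0(M)+r\big(K^0(S^*X)\big),$$
*then $\operatorname{ind}D=0$.*

This is equivalent to Carvalho's theorem [Ca] for compact manifolds; see [Mo, §4.1].

### Earlier proofs

Cobordism invariance for twisted signature operators is due to Atiyah and Singer, whose proof uses elliptic boundary problems [Pa]. Shorter proofs for Dirac-type and related first-order operators were found by Higson [Hi], Lesch [Le], Nicolaescu [Ni] and Braverman [Br]. Krainer [Kr] extended Lesch's argument to higher orders. These results assume that the boundary operator is induced by a suitable differential operator on $X$, whereas the theorem above assumes only a relation in $K$-theory.

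For pseudodifferential operators, the following approaches are known.

* The theorem follows from the Atiyah–Singer index formula and Stokes' theorem [Mo, §4.2].
* Carvalho [Ca] reduces it to Euclidean space. She uses Bott periodicity and the invariance of the index under push-forward, which is the main step in the proof of the index theorem in [AS].
* Moroianu [Mo] avoids those tools. He uses Melrose's cusp calculus on $X$, complex powers, and the residues of a trace function of two complex variables. He also notes that a $K$-homological argument of Melrose and Piazza [MP] could be extended to this setting.
* Deeley, Goffeng and Mesland [DGM] derive bordism invariance from the theory of bordisms of unbounded $KK$-cycles, starting from an elliptic operator on the bounding manifold.

Each of these either uses the index theorem or compares $D$ with an operator on a manifold of higher dimension.

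### What is new

The contribution of this note is a proof that makes no such comparison. Its only analytic input is the principal symbol calculus on closed $n$-manifolds, and it never computes a kernel, a spectrum or a trace.

The new observation is that the jump of the index at a Morse critical point vanishes by symmetry. A reflection preserves the Morse singularity, but it acts as $-1$ on the reduced $K$-theory of the cotangent sphere there. I have not found this argument in the literature.

Two supporting ideas are borrowed. Combining surgery with a cut-and-paste property goes back to Jänich [Jä] and Karras–Kreck–Neumann–Ossa [KKNO]; Yonekura [Yo] uses this method for invertible field theories. The matrix of cutoff functions in Step 3 is the device used by Bunke [Bu] for relative index theorems of Gromov–Lawson type. No result of these papers is used.

## 2. Standard facts

Vector bundles are smooth and complex. We use the following textbook facts.

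**(A) Bundles** [At, §1.4]. Homotopic maps pull a bundle back to isomorphic bundles. Homotopic clutching functions give isomorphic bundles. Every bundle on a compact space is a summand of a trivial bundle.

**(B) Morse functions** [Mi, §2]. There is a smooth $f:X\to[0,\infty)$ with $f^{-1}(0)=M$ whose critical points are interior, nondegenerate and have distinct values. Near each critical point there are coordinates in which $f=c\pm x_0^2\pm\dots\pm x_n^2$.

**(C) Symbols** [AS, §§5–6]. On a closed manifold, pseudodifferential operators of order zero are bounded on $L^2$. The principal symbol map is surjective, multiplicative and invariant under changes of coordinates. Operators with zero principal symbol are compact.

Consequently an elliptic symbol $\sigma$ has an index $\operatorname{ind}\sigma$, which is the Fredholm index of any operator, of any order, with that principal symbol. This index is homotopy invariant and additive under direct sums, and it vanishes on identity symbols.

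We write $\equiv$ for equality modulo compact operators, and record one consequence of (C).

**Locality.** *Let $P,P'$ be operators of order zero on closed manifolds $N,N'$. Let $\psi:U\to U'$ be a diffeomorphism between open subsets, covered by bundle isomorphisms that carry the principal symbol of $P$ to that of $P'$. For $\chi\in C_c^\infty(U)$, put $Tu=\psi_*(\chi u)$. Then $P'T\equiv TP$.*

Indeed, choose $\chi_1\in C_c^\infty(U)$ with $\chi_1\chi=\chi$. Since $P$ and $P'$ commute with smooth functions modulo compact operators,
$$P'T-TP\equiv\psi_*\,\chi_1(\psi^*P'\psi_*-P)\chi .$$
The operator $\chi_1(\psi^*P'\psi_*-P)\chi$ has zero principal symbol, so it is compact.

## 3. Proof of the theorem

### Step 1. The index of a bundle on $\Sigma N$

Let $N$ be closed and let $F$ be a bundle on $\Sigma N$. Restricting $F$ to the poles $(0,\pm1)$ gives two bundles $E^\pm$ on $N$. Choose a connection on $F$. For $\eta\in S_y^*N$, let
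$$\tau_F(\eta):E_y^+\to E_y^-$$
be parallel transport along the meridian $(\eta\sin\theta,\cos\theta)$, $0\le\theta\le\pi$. Then $\tau_F$ is an elliptic symbol on $N$.

Any two connections are joined by a segment, so $\operatorname{ind}\tau_F$ depends only on the isomorphism class of $F$. It is additive in $F$, and hence defines a homomorphism
$$I_N:K^0(\Sigma N)\to\mathbb Z,\qquad I_N[F]=\operatorname{ind}\tau_F .$$
For every bundle $V$ on $N$ and every elliptic symbol $\sigma$,
$$I_N[p^*V]=0,\qquad I_N[F_\sigma]=\operatorname{ind}\sigma. \tag{1}$$

For the first identity, a pulled-back connection gives $\tau_{p^*V}=\mathrm{id}$. For the second, construct $F_\sigma$ by gluing $p^*E^+$, away from the south poles, to $p^*E^-$, away from the north poles, using the constant map $\sigma(\eta)$ along the meridian through $\eta$. Pulled-back connections on the two pieces agree along meridians. Patching them by a partition of unity therefore gives $\tau_{F_\sigma}=\sigma$.

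By (1), the theorem follows once we show that
$$I_M[G|_{\Sigma M}]=0\quad\text{for every bundle }G\text{ on }S^*X. \tag{2}$$

### Step 2. Level sets and jumps

Fix $f$ as in (B), and a metric on $X$ that is Euclidean in a Morse chart around each critical point.

Let $N\subset X$ be a closed hypersurface with a unit conormal field $\nu$. The splitting $T^*X|_N=\nu^\perp\oplus\mathbb R\nu$ identifies $S^*X|_N$ with $\Sigma N$, with poles $\pm\nu$. Put
$$I(N,G)=I_N[G|_{\Sigma N}].$$
This number is invariant under isotopies of $(N,\nu)$, since an isotopy induces a homotopy of the map $\Sigma N\to S^*X$. A regular level set of a function $g$ will always carry the conormal $dg/|dg|$.

By the gradient flow, $I(f^{-1}(t),G)$ is constant on each interval of regular values $t\ge0$. At $t=0$ it is the left side of (2). For large $t$ it is zero, because the level set is empty. So it suffices to show that, for each critical value $c$ and small $\varepsilon>0$, the jump
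$$J(G)=I(f^{-1}(c+\varepsilon),G)-I(f^{-1}(c-\varepsilon),G)$$
vanishes. Note that $J$ is additive in $G$, and vanishes on trivial bundles by (1).

Fix $c$. Let $B\Subset B'$ be open balls in the Euclidean Morse chart, centred at the critical point $0$. The reflection
$$\rho(x_0,x_1,\dots,x_n)=(-x_0,x_1,\dots,x_n)$$
is an isometry of $B'$ preserving $f$. We also write $\rho$ for the induced involutions of $S^*B'$ and of the sphere $S=S_0^*X$.

We now move the two level sets so that they coincide away from the critical point. Choose a radial function $\phi\in C_c^\infty(B)$ with $0\le\phi\le1$ and $\phi=1$ near $0$, and let $K=\operatorname{supp}\phi$. Put $\varepsilon_0=-\varepsilon$, $\varepsilon_1=\varepsilon$, and
$$N_i=\{f-\varepsilon_i\phi=c\},\qquad i=0,1.$$
Take $\varepsilon<c$ so small that $c$ is the only critical value in $[c-\varepsilon,c+\varepsilon]$, and that $\varepsilon|d\phi|<|df|$ on $\operatorname{supp}d\phi$. Then the functions
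$$f-\varepsilon_i\big(s+(1-s)\phi\big),\qquad 0\le s\le1,$$
have the same critical points as $f$. None of them takes the value $c$ at a critical point or on $M$. Their level sets at $c$ therefore form an isotopy from $N_i$ to $f^{-1}(c+\varepsilon_i)$, and
$$J(G)=I(N_1,G)-I(N_0,G). \tag{3}$$
The hypersurfaces $N_0$ and $N_1$, with their conormals, coincide outside $K$. The reflection $\rho$ preserves each $N_i\cap B$ and its conormal.

### Step 3. The jump is even under the reflection

**Lemma.** *If $G_0,G_1$ are bundles on $S^*X$ with $G_1|_S\cong\rho^*(G_0|_S)$, then $J(G_0)=J(G_1)$.*

*Proof.* Since $S^*B'$ deformation retracts onto $S$, we have $G_1\cong\rho^*G_0$ over $S^*B'$. Thus over $S^*B'$ there are mutually inverse bundle maps $G_0\to G_1$ and $G_1\to G_0$ covering $\rho$. Denote both by $R$. Choose a connection on $G_0$. Using a partition of unity, choose a connection on $G_1$ that corresponds to it under $R$ over $S^*B$.

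For $i,j\in\{0,1\}$, let $\tau_{ij}$ be the symbol on $N_i$ obtained from $G_j|_{\Sigma N_i}$ in Step 1. Choose an operator of order zero
$$P_{ij}:H_{ij}^+\to H_{ij}^-$$
with this symbol. Here $H_{ij}^\pm$ is the space of $L^2$ sections of the bundle on $N_i$ whose fibre at $y$ is $(G_j)_{\pm\nu(y)}$. The symbols match in two ways:

* Over $N_i\cap B$, the pair $(\rho,R)$ carries $\tau_{ij}$ to $\tau_{i,1-j}$, because it preserves poles, meridians and connections.
* Outside $K$, we have $\tau_{0j}=\tau_{1j}$.

Choose a radial $h\in C_c^\infty(B)$ equal to $\pi/2$ near $K$, and put $\alpha=\sin h$ and $\beta=\cos h$ on $X$. Then $\alpha$ is supported in $B$, and $\beta$ vanishes near $K$. Define bounded operators
$$
\begin{aligned}
a&:H_{ij}^\pm\to H_{i,1-j}^\pm, & (au)(\rho y)&=\alpha(y)\,Ru(y) &&(y\in N_i\cap B),\\
b&:H_{ij}^\pm\to H_{1-i,j}^\pm, & (bu)(y)&=\beta(y)\,u(y) &&(y\in N_i\setminus K),
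\end{aligned}
$$
extending the resulting sections by zero. So $a$ switches the bundle and $b$ switches the hypersurface. By Locality,
$$aP_{ij}\equiv P_{i,1-j}\,a,\qquad bP_{ij}\equiv P_{1-i,j}\,b. \tag{4}$$

Since $\alpha$ and $\beta$ are $\rho$-invariant on $B$, we have $a^2=\alpha^2$, $b^2=\beta^2$ and $ab=ba$. Therefore
$$W=\begin{pmatrix}a&-b\\ b&a\end{pmatrix}:H_{00}^\pm\oplus H_{11}^\pm\longrightarrow H_{01}^\pm\oplus H_{10}^\pm$$
is invertible, with inverse $\begin{pmatrix}a&b\\-b&a\end{pmatrix}$. By (4),
$$W\,(P_{00}\oplus P_{11})\equiv(P_{01}\oplus P_{10})\,W .$$
Taking indices gives
$$\operatorname{ind}P_{10}-\operatorname{ind}P_{00}=\operatorname{ind}P_{11}-\operatorname{ind}P_{01}.$$
By (3), this says that $J(G_0)=J(G_1)$. ∎

### Step 4. The jump is odd under the reflection

Let $G$ be any bundle on $S^*X$, and put $L=G|_S$. We recall why $L\oplus\rho^*L$ is a trivial bundle $\mathbb C^l$.

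If $n=0$, it has the same rank at both points of $S$. If $n\ge1$, trivialize $L$ on the hemispheres $\{\pm\xi_0\ge0\}$, with clutching function $g$. The reflection exchanges these hemispheres and fixes the equator, so $\rho^*L$ has clutching function $g^{-1}$. The path
$$
\begin{pmatrix}g&0\\0&1\end{pmatrix}
\begin{pmatrix}\cos t&-\sin t\\ \sin t&\cos t\end{pmatrix}
\begin{pmatrix}1&0\\0&g^{-1}\end{pmatrix}
\begin{pmatrix}\cos t&\sin t\\ -\sin t&\cos t\end{pmatrix},
\qquad 0\le t\le\tfrac\pi2,
$$
joins $g\oplus g^{-1}$ to the identity. Hence $L\oplus\rho^*L$ is trivial.

Now choose $G^\perp$ on $S^*X$ with $G\oplus G^\perp\cong\mathbb C^m$, and set
$$G_0=G\oplus\mathbb C^m,\qquad G_1=G^\perp\oplus\mathbb C^l .$$
Then
$$G_1|_S\;\cong\;G^\perp|_S\oplus L\oplus\rho^*L\;\cong\;\mathbb C^m\oplus\rho^*L\;\cong\;\rho^*(G_0|_S),$$
so the Lemma applies. Since $J$ is additive and vanishes on trivial bundles,
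$$J(G)=J(G_0)=J(G_1)=J(G^\perp)=-J(G).$$
Thus every jump is zero. This proves (2), and with it the theorem. ∎

## 4. Scope

The argument proves the main theorem of [Mo] under exactly its stated hypotheses. We do not treat Carvalho's further extensions to noncompact manifolds, group actions or families. The last step divides by $2$, so it would give no information on the $2$-torsion of an index with values in a more general group.
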